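# Sharper false discovery rate control for multi-weighted procedures

Claude

*Autonomous unpublished manuscript*

**Abstract.** What does it cost to let $p$-value weights depend on the number of rejections? For the multi-weighted step-down procedure of Roquain and van de Wiel, we show that the correction needed at step $k$ is $k+1$ times smaller than the known one, and that its constant cannot be lowered. Without correction, the worst-case false discovery rate (FDR) is $\alpha+\alpha^2+O(\alpha^3)$, which disproves their conjecture. For the step-up procedure, and for the Benjamini–Hochberg procedure with independent compound $p$-values, we narrow the worst-case inflation factor from $[7/6,\,1.93]$ to $[1.305,\,1.57]$. We also find the exact second-order term under the global null. Finally, the smaller correction gives a procedure with exact FDR control whose power is, up to an explicit error term, at least that of every weighted Benjamini–Hochberg procedure.

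## 1. Introduction

When $m$ tests differ in power, it is natural to weight their $p$-values before running the linear step-up procedure (LSU) of Benjamini and Hochberg (1995). With fixed weights and independent tests, the FDR remains below the level $\alpha$ (Genovese et al., 2006). The best weights, however, depend on the number $k$ of rejections. Roquain and van de Wiel (2009) therefore introduced multi-weighted procedures, which compare $p_i$ at step $k$ with a threshold $\Delta_i(k)$, where $\sum_i\Delta_i(k)=\alpha k$.

Such procedures can exceed the level. Theorem 4.1 of Roquain and van de Wiel restores control by a correction, which in the step-down case replaces $\Delta$ by $\Delta/(1+\Delta)$. This correction does not vanish as $m$ grows, and their power results concern the uncorrected step-up procedure. In their Appendix C.2 they conjecture that the step-down procedure needs no correction at all, and prove it when $m=2$ or when all nulls are true.

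Two lines of work have followed. Döhler et al. (2018) extended the same correction to arbitrary heterogeneous nulls and made it adaptive to the number of true nulls. Armstrong (2022) and Barber and Samworth (2025) studied the LSU for compound $p$-values, which are valid only on average over the nulls. That setting contains the uncorrected multi-weighted step-up procedure. To our knowledge, the best bounds there are those of Barber and Samworth: under independence, the worst-case FDR lies between $7\alpha/6$ and $1.93\alpha$, and under the global null it lies between $\alpha+\alpha^2/4$ and $\alpha+2\alpha^2$. On the power side, Durand (2019) proved asymptotic optimality for data-driven weights on grouped hypotheses.

In this paper we establish the following:

* (i) the step-down correction can be reduced to $\Delta/(1+\Delta/(k+1))$, and the constant in this formula is optimal;
* (ii) the uncorrected step-down procedure has FDR at most $\alpha+\alpha^2$, which is attained up to $2\alpha^3$;
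* (iii) the uncorrected step-up procedure has worst-case FDR between $1.305\alpha$ and $1.57\alpha$, and equal to $\alpha+\alpha^2/2+O(\alpha^3)$ under the global null;
* (iv) exact FDR control and a finite-sample oracle inequality for the power hold for one and the same procedure.

Section 2 fixes the setting. The results are stated in Section 3, discussed in Section 4 and proved in Section 5. The Appendix contains a binomial inequality and the numerical part of the bound $1.57$.

## 2. Preliminaries

### 2.1. Models for the $p$-values

Fix $\alpha\in(0,1)$. In the *conditional model*, the set $\mathcal H_0\subset\{1,\dots,m\}$ of true nulls is fixed. The null $p$-values are mutually independent, are independent of the vector of non-null $p$-values, and satisfy $\mathbb P(p_i\le t)\le t$. Nothing else is assumed about the non-null $p$-values.

In the *unconditional model*, the pairs formed by a hypothesis and its $p$-value are independent. Each null is true with probability $\pi_0=1-\pi_1\in(0,1)$, in which case $p_i$ is uniform. Otherwise $p_i$ has c.d.f. $F_i$. An FDR bound by $\alpha$ in the first model carries over to the second by conditioning.

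### 2.2. Weight functions and thresholds

A *weight vector* $\mathbf w$ has nonnegative entries summing to $m$. A *weight function* $\mathbf W$ assigns a weight vector to each $u\in(0,1]$, with every $u\mapsto uW_i(u)$ nondecreasing. Its thresholds are
$$\Delta_i(k)=\alpha\,(k/m)\,W_i(k/m),\qquad 1\le k\le m .$$
Conversely, any nonnegative array that is nondecreasing in $k$ and satisfies $\sum_i\Delta_i(k)=\alpha k$ comes from a weight function, by linear interpolation.

For any thresholds that are nondecreasing in $k$, let $T_i\in\{1,\dots,m,\infty\}$ be the first step at which $p_i$ is less than or equal to its threshold. Put
$$N(k)=|\{i: T_i\le k\}|,\qquad a_i(k)=\mathbb P(T_i\le k)\quad(i\in\mathcal H_0).$$
Several of our bounds use only the independence assumptions above and the condition
$$\sum_{i\in\mathcal H_0}a_i(k)\le\alpha k\qquad\text{for all }k\ge1. \tag{C}$$
Condition (C) holds for every weight function. It also holds for the thresholds $\alpha k/m$ applied to *compound $p$-values*, which are defined by $\sum_{i\in\mathcal H_0}\mathbb P(p_i\le t)\le mt$, and for the thresholds that Heyse (2011) proposed for discrete tests. Conversely, under (C) the variables $\min(\alpha T_i/m,1)$ are compound $p$-values with the same $T_i$. Our lower bounds therefore apply to compound $p$-values too.

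### 2.3. Procedures, FDR and power

The *step-up* procedure $\mathbf{SU}$ rejects $\{i:T_i\le R\}$, where $R=\max\{0\le k\le m:N(k)\ge k\}$. With constant weights $\mathbf w$ it is denoted by $\mathbf{LSU}(\mathbf w)$.

For $1\le\kappa\le m$, let
$$\tau=\min\{k\ge\kappa:N(k)<k\}\le m+1 .$$
The *step-down procedure started at $\kappa$*, denoted by $\mathbf{SD}_\kappa$, rejects nothing if $\tau=\kappa$. Otherwise it rejects $\{i:T_i\le\tau-1\}$, a set which equals $\{i:T_i\le \tau\}$ and has $\tau-1$ elements. The usual step-down procedure is $\mathbf{SD}=\mathbf{SD}_1$. The idea of starting at an intermediate step comes from the step-up-down procedures of Tamhane et al. (1998).

If a procedure makes $R$ rejections, of which $V$ are true nulls, then $\mathrm{FDR}=\mathbb E[V/(R\vee1)]$ and $\mathrm{Pow}=\mathbb E[R-V]/m$.

## 3. Main results

### 3.1. Finite-sample FDR control: step-down case

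**Theorem 3.1.** *Let $\mathbf W$ be a weight function with thresholds $\Delta$, and put*
$$\widetilde\Delta_i(k)=\frac{\Delta_i(k)}{1+\Delta_i(k)/(k+1)} .$$
*In the conditional model, for all $m$ and $\kappa$,*
$$\mathrm{FDR}\big(\mathbf{SD}_\kappa(\widetilde\Delta)\big)\le\alpha\max_{1\le k\le m}\Big\{m^{-1}\sum_{i\in\mathcal H_0}W_i(k/m)\Big\}\le\alpha .$$
*If $1/(k+1)$ is replaced by $\theta/(k+1)$ with a fixed $\theta\in[0,1)$, then the FDR can exceed $\alpha$, even for $\kappa=1$.*

The bound is the one in Theorem 4.1 of Roquain and van de Wiel (2009), but it is obtained with larger thresholds. Their correction divides $W_i(u)$ by $1+\alpha uW_i(u)$. Ours divides it by at most $1+\alpha W_i(u)/m$.

The next result measures what happens with no correction.

**Theorem 3.2.** *Under (C), for all $m$ and $\kappa$,*
$$\mathrm{FDR}(\mathbf{SD}_\kappa)\le\alpha+\alpha^2 .$$
*Conversely, for every integer $K$ with $2\le K\le1/\alpha$, there are a weight function and a conditional model with $m=K+1$ such that*
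$$\mathrm{FDR}(\mathbf{SD}(\mathbf W))=\alpha+\frac{K-1}{K+1}\,\alpha^2 .$$

Taking $K=2$ shows that the conjecture of Roquain and van de Wiel fails at $m=3$, the first case they left open. Taking $K=\lfloor1/\alpha\rfloor$ shows that, for $\alpha\le1/2$, the worst-case FDR lies between $\alpha+\alpha^2-2\alpha^3$ and $\alpha+\alpha^2$. For independent compound $p$-values, the theorem implies that the linear step-down procedure run at level $\alpha/(1+\alpha)$ controls the FDR at level $\alpha$.

### 3.2. Finite-sample FDR control: step-up case

**Theorem 3.3.** *Under (C), for all $m$,*
$$\mathrm{FDR}(\mathbf{SU})\le1.57\,\alpha .$$
*Conversely, if $1/(2\alpha)$ is an integer, the supremum of $\mathrm{FDR}(\mathbf{SU}(\mathbf W))$ over $m$, $\mathbf W$ and the conditional models is at least*
$$\tfrac{14}{27}\big(7-e^{3/2}\big)\,\alpha>1.305\,\alpha .$$

Thus the step-up procedure can inflate the level by a constant factor, whereas the step-down procedure inflates it only at second order. When all nulls are true, the step-up inflation is also of second order, and we can identify its coefficient.

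**Proposition 3.4.** *Under (C), if all nulls are true, then*
$$\mathrm{FDR}(\mathbf{SU})\le\alpha+\frac{\alpha^2}{2(1-\alpha)} .$$
*The supremum of $\mathrm{FDR}(\mathbf{SU}(\mathbf W))$ in this case is at least $\alpha+(1-\alpha)\{1-(1+\alpha)e^{-\alpha}\}$. Both bounds equal $\alpha+\alpha^2/2+O(\alpha^3)$.*

The upper bound is smaller than $\alpha+2\alpha^2$ whenever the latter is below $1$.

### 3.3. Finite-sample power optimality

Consider the unconditional model, with every $F_i$ continuous and strictly concave on $[0,1]$ and $F_i(0)=0$. Put
$$Q(u)=\max_{\mathbf w}\ \frac{\pi_1}{m}\sum_{i=1}^mF_i(\alpha uw_i),\qquad G(u)=\pi_0\alpha u+Q(u).$$
Let $\mathbf W^\star$ be a weight function that attains this maximum for every $u$. This is the optimal weight function of Roquain and van de Wiel (2009). Let $\Delta^\star$ be its thresholds, and let $u^\star$ be the largest fixed point of $G$ in $[0,1]$.

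**Theorem 3.5.** *Assume $u^\star>0$. Put $\kappa=\lceil mu^\star/2\rceil$ and $\gamma=2G(u^\star/2)/u^\star-1$, which lies in $(0,1]$. Then $\mathbf{SD}_\kappa(\widetilde{\Delta^\star})$ has FDR at most $\alpha$, and for every $m$,*
$$\mathrm{Pow}\big(\mathbf{SD}_\kappa(\widetilde{\Delta^\star})\big)\ \ge\ \sup_{\mathbf w}\mathrm{Pow}(\mathbf{LSU}(\mathbf w))-\frac{14}{\gamma\sqrt m}.$$

In contrast with Theorems 4.2 and 4.3 of Roquain and van de Wiel, the inequality concerns a procedure with exact FDR control, and its error term is explicit and uniform in $\mathbf w$. By Theorem 3.1, FDR control persists if $\mathbf W^\star$ and $\kappa$ are computed from misspecified parameters.

## 4. Conclusion and discussions

For step-down procedures, the cost of multi-weighting is now known to leading order, both as an excess of FDR and as a correction of the thresholds. For step-up procedures, the same is true of the excess of FDR under the global null.

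We have not determined the exact step-up constant in general. Theorem 3.3 reduces the width of the known interval from about $0.76$ to less than $0.27$, and we do not expect either endpoint to be exact. It also remains to combine the correction of Theorem 3.1 with the adaptivity of Döhler et al. (2018), and to allow data-driven weights.

## 5. Proofs

### 5.1. Useful notation and lemmas

Throughout, $(\Pi(t))_{t\ge0}$ is a Poisson process of rate $1$. A *Bernoulli sum* is a sum of finitely many independent Bernoulli variables. We use the following published facts.

* **(H1)** (Hoeffding, 1956, Corollary 2.1.) Among Bernoulli sums $X$ with a given number of terms and a given mean, $\mathbb Ef(X)$ is maximized by an integer plus a binomial variable.
* **(H2)** (Hoeffding, 1956, Theorems 3 and 4, in the Poisson limit.) A Bernoulli sum $X$ satisfies $\mathbb Ef(X)\le\mathbb Ef(\Pi(\mathbb EX))$ for convex $f$. It also satisfies $\mathbb P(X\le n)\ge\mathbb P(\Pi(b)\le n)$ for integers $n\ge b\ge\mathbb EX$.
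* **(E)** (Efron, 1965.) Let $A$ be a random subset of a finite set, with independent membership indicators. If $g$ is nonincreasing for inclusion, then $\mathbb E[g(A)\mid|A|=n]$ is nonincreasing in $n$.

For $\mathbf{SD}_\kappa$ and $i\in\mathcal H_0$, let $N_{-i}(k)=N(k)-\mathbf 1\{T_i\le k\}$ and
$$\tau_i=\min\{k\ge\kappa:N_{-i}(k)<k\},\qquad \tau_i'=\min\{k\ge\kappa:N_{-i}(k)+1<k\}.$$
These two variables are independent of $T_i$, and $\tau_i\le m$. Leave-one-out arguments of this kind appear in Gavrilov et al. (2009) and Roquain and van de Wiel (2009). What we gain comes from keeping the contribution of the event $T_i\le\tau_i$.

**Lemma 5.1.** *We have $\tau_i\le\tau\le\tau_i'$, with $\tau=\tau_i$ if $T_i>\tau_i$ and $\tau=\tau_i'$ otherwise. Hypothesis $i$ is rejected if and only if $T_i\le\tau_i<\tau_i'$. Consequently,*
$$\mathrm{FDR}(\mathbf{SD}_\kappa)=\sum_{i\in\mathcal H_0}\mathbb EY_i,\qquad Y_i=\frac{a_i(\tau_i)}{\tau_i'-1}\,\mathbf 1\{\tau_i<\tau_i'\}.\tag{1}$$

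*Proof.* The inequalities follow from $N_{-i}\le N\le N_{-i}+1$. If $T_i>\tau_i$, then $N=N_{-i}$ up to step $\tau_i$, so $\tau=\tau_i$ and $i$ is not rejected. If $T_i\le\tau_i$, then $N=N_{-i}+1$ from step $\tau_i$ on, so $\tau=\tau_i'$.

In the second case, $\tau_i<\tau_i'$ clearly implies rejection. If instead $\tau_i=\tau_i'$, then $\tau_i=\kappa$, because $\tau_i>\kappa$ would give $N_{-i}(\tau_i)\ge N_{-i}(\tau_i-1)\ge\tau_i-1$. Nothing is then rejected.

When $i$ is rejected we have $R=\tau_i'-1$. Integrating over $T_i$ gives (1). ∎

The next lemma is proved in Appendix A. Related comparisons for binomial variables are in Anderson and Samuels (1967).

**Lemma 5.2.** *If $X$ is a Bernoulli sum with mean at most $b$, then for $j\ge2$,*
$$\mathbb P(X=j)\le e^{-\min(b,\;j-\sqrt j)}\,b^j/j! .$$

### 5.2. Proof of Theorems 3.1 and 3.2 – upper bounds

*Theorem 3.1.* The thresholds $\widetilde\Delta_i(k)$ are nondecreasing in $k$. Set $\Delta_i(m+1)=\Delta_i(m)$. Fix $i\in\mathcal H_0$, condition on the other $p$-values, and write $k=\tau_i$, $l=\tau_i'$ and $x=a_i(k)$. By Lemma 5.1,
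$$\mathbb E\Big[\frac{\Delta_i(\tau)}{\tau}\,\Big|\,(p_h)_{h\ne i}\Big]=(1-x)\frac{\Delta_i(k)}{k}+x\frac{\Delta_i(l)}{l}.$$
Suppose $l>k$. Then $l-1$ times the right-hand side is at least
$$(1-x)\Delta_i(k)+x\,\Delta_i(k)\frac{k}{k+1}=\Delta_i(k)-\frac{x\,\Delta_i(k)}{k+1}\ \ge\ x ,$$
where the last inequality is equivalent to $x\le\widetilde\Delta_i(k)$. If $l=k$, then $Y_i=0$. In both cases $Y_i$ is at most the conditional expectation above. By (1),
$$\mathrm{FDR}\le\mathbb E\Big[\tau^{-1}\sum_{i\in\mathcal H_0}\Delta_i(\tau)\Big],$$
which gives the stated bound.

*Theorem 3.2.* If $i$ is not rejected, then either $Y_i=0$ or $\tau=\tau_i\le\tau_i'-1$. Hence $Y_i\le a_i(\tau)/\tau$. If $i$ is rejected, then $\tau_i\le R=\tau_i'-1=\tau-1$, so
$$Y_i\le\frac{a_i(R)}{R}\le\frac{a_i(\tau)}{\tau}+\frac{a_i(R)}{R(R+1)} .$$
Summing over $i\in\mathcal H_0$ and using (C) at steps $\tau$ and $R$, we get
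$$\sum_{i\in\mathcal H_0}Y_i\le\alpha+\alpha\,\frac{\mathbf 1\{V\ge1\}}{R+1}\le\alpha+\alpha\,\frac{V}{R+1}.$$
Lemma 5.1 also gives
$$\mathbb E\Big[\frac V{R+1}\Big]\le\sum_{i\in\mathcal H_0}\mathbb E\Big[\frac{a_i(\tau_i)}{\tau_i'}\Big]\le\mathbb E\Big[\sum_{i\in\mathcal H_0}\frac{a_i(\tau)}{\tau}\Big]\le\alpha .$$
Together with (1), these two displays prove the bound. ∎

### 5.3. Proof of Theorems 3.1 and 3.2 – lower bounds

We use two true nulls, as do the step-up examples of Roquain and van de Wiel (2009) and Armstrong (2022). Let $m=K+1$. Hypotheses $1$ and $2$ are null, with uniform $p$-values and
$$\Delta_1(k)=\alpha\min(k,K),\qquad\Delta_2(k)=\alpha\,\mathbf 1\{k=K+1\}.$$
The other $K-1$ hypotheses are non-null, with weight $0$ and $p$-value $0$. (They can be approximated by hypotheses with small positive weights and strong Gaussian alternatives.)

Steps $1,\dots,K-1$ always succeed. Step $K$ succeeds if and only if $T_1\le K$, and step $K+1$ then succeeds if and only if $T_2=K+1$. With $x=a_1(K)$ and $y=a_2(K+1)$,
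$$\mathrm{FDR}=x\Big(\frac{1-y}K+\frac{2y}{K+1}\Big)=\frac xK\Big(1+\frac{K-1}{K+1}\,y\Big).$$
Without correction, $x=\alpha K$ and $y=\alpha$. This proves the second part of Theorem 3.2.

Now take $\alpha=1/K$ and apply the correction with $\theta/(k+1)$. Then $x=1-\theta\alpha+O(\alpha^2)$ and $y=\alpha+O(\alpha^3)$. The FDR equals $\alpha+(1-\theta)\alpha^2+O(\alpha^3)$, which exceeds $\alpha$ for large $K$. ∎

### 5.4. Proof of Theorem 3.3 – upper bound

We follow the scheme of Barber and Samworth (2025): index by the number of false rejections, then run an induction based on Hoeffding's comparisons. Their induction uses Poisson upper tails. We use (E) and Lemma 5.2 to replace these by conditional point probabilities, and we treat the first two levels by a direct argument.

**Step 1: reduction.** Condition on the non-null $p$-values, and let $n(k)$ be the number of non-nulls with $T_i\le k$. For $j\ge0$, put
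$$k_j=\max\{0\le k\le m:k-n(k)\le j\},\qquad A_j=\{i\in\mathcal H_0:T_i\le k_j\},\qquad V_j=|A_j|,$$
and let $S=\max\{j\ge0:V_j\ge j\}$.

Since $N(R)=R$, we have $V=R-n(R)$. Hence $R\le k_V$, and so $S\ge V$. Conversely, $k_S-n(k_S)\le S\le V_S$ gives $k_S\le R$, and so $S\le V_S\le V$. Therefore $V=S$ and $R=k_S$.

For $j\ge1$, put $b_j=\alpha k_j>0$ and $u_j=j/b_j$, and set $u_0=0$. Each $V_j$ is a Bernoulli sum with mean at most $b_j$, and the conditional FDR equals $\alpha\,\mathbb Eu_S$. We shall prove, for constants $c_j\le1.57$, that
$$\mathbb E[u_S\mathbf 1\{S\le j\}]\le c_j\,\mathbb P(S\le j),\qquad j\ge2.\tag{2}$$
Since $S\le m$, this is enough.

Let $T_i'$ be independent variables, each with the law of $T_i$ given $T_i>k_j$ (take $T_i'=\infty$ if that event has probability zero). For $A\subset\mathcal H_0$, define
$$g_j(A)=\mathbb P\big(|A|+|\{i\in\mathcal H_0\setminus A:T_i'\le k_l\}|<l\ \text{ for all }l>j\big).$$
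Then $\mathbb P(S\le j\mid A_j)=g_j(A_j)$. The function $g_j$ is nonincreasing for inclusion and vanishes when $|A|>j$. Moreover, $\{S=j\}=\{S\le j,\ V_j=j\}$.

**Step 2: the first two levels.** We prove (2) for $j=2$ with the constant $c=4-2\sqrt2<1.1716$. Put $q_i=\mathbb P(i\in A_2)$ and $z_i=\prod_{l\ne i}(1-q_l)$. The claim reads
$$\sum_{i\in\mathcal H_0}\frac{\mathbb P(i\in A_1)}{b_1}\,z_i\,g_2(\{i\})+u_2\,\mathbb E[g_2(A_2)\mathbf 1\{V_2=2\}]\le c\,\mathbb Eg_2(A_2).$$
We prove it with $g_2$ replaced by any nonnegative nonincreasing function $g$. By linearity, we may take $g$ to be the indicator of a family closed under taking subsets. By continuity, we may assume that all $q_i<1$.

Let $U$ be the set of $i$ such that $\{i\}$ is in the family. If $U$ is empty, the left-hand side vanishes. Otherwise, choose $i_0\in U$ with the largest $q_i$, and write $q=q_{i_0}$ and $z=z_{i_0}$. Put $\nu=\sum_{l\in U\setminus\{i_0\}}q_l$. Let $e_1,e_2$ be the first two elementary symmetric functions of the odds $q_l/(1-q_l)$, for $l\in U\setminus\{i_0\}$.

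The first sum in the claim is at most $z$. The sets of size at most one in the family have total probability $z\{1+(1-q)e_1\}$. Those of size two have total probability at most $z\{qe_1+(1-q)e_2\}$. Also $u_2\le v:=2/(q+\nu)$. It therefore suffices to show, when $v>c$ and $\nu>0$, that
$$(v-c)\{qe_1+(1-q)e_2\}\le c-1+c(1-q)e_1 .$$
We have the identity
$$(v-c)q=\frac2{1+\nu}-c+c(1-q)-\frac{2\nu(1-q)}{(1+\nu)(q+\nu)} .$$
So the desired inequality follows from
$$\Big(\frac2{1+\nu}-c\Big)e_1\le c-1\qquad\text{and}\qquad(v-c)e_2\le\frac{2\nu e_1}{(1+\nu)(q+\nu)}.\tag{3}$$

Let $t=\max_{l\in U\setminus\{i_0\}}q_l$. Then $t\le\min(q,\nu)$ and $e_1\le\nu/(1-t)$.

The first inequality in (3) is trivial if $\nu\ge1$. Otherwise $e_1\le\nu/(1-\nu)$, and it reduces to $1-\nu+2\nu/(1+\nu)\le c$. The left-hand side has maximum $c$, attained at $\nu=\sqrt2-1$.

For the second inequality, use $e_2\le e_1^2/2\le\nu e_1/\{2(1-t)\}$ and $2-c(q+\nu)\le2-t-\nu$. It remains to check that
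$$(2-t-\nu)(1+\nu)\le4(1-t).$$
If $\nu\le1$, the two factors are at most $2(1-t)$ and $2$. If $\nu>1$, they are at most $1-t$ and $3$, since $v>c$ forces $\nu<2$.

**Step 3: induction.** Let $j\ge3$, and put $\rho_j=\mathbb P(V_j=j\mid V_j\le j)$, with $\rho_j=0$ if the conditioning event has probability zero. Applying (E) to $g_j$ gives
$$\mathbb P(S=j)\le\rho_j\,\mathbb P(S\le j).$$
If (2) holds at $j-1$, then
$$\mathbb E[u_S\mathbf 1\{S\le j\}]\le c_{j-1}\mathbb P(S\le j)+(u_j-c_{j-1})\mathbb P(S=j).$$
Thus (2) holds at $j$ as soon as
$$(u_j-c_{j-1})_+\,\rho_j\le c_j-c_{j-1}.\tag{4}$$
Appendix B gives an increasing sequence, with $c_2=1.1716$ and limit below $1.57$, that satisfies (4) for every $b_j>0$ and every Bernoulli sum of mean at most $b_j$. ∎

### 5.5. Proof of Theorem 3.3 – lower bound

Write $\alpha=1/(2K)$, fix $J\ge3$, and put $k_j=K(j+1)$ for $1\le j\le J$ and $m=k_J$. There are $J$ nulls, with uniform $p$-values. Their thresholds are $1-\varepsilon$ times
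$$\min(\alpha k,1),\qquad\min\{(\alpha k-1)_+,\tfrac12\},\qquad\frac{(\alpha k-3/2)_+}{J-2},$$
for the first null, the second null and each of the others, respectively.

Each of the $m-J$ non-nulls has thresholds $\varepsilon\alpha k/(m-J)$. We choose their $p$-values deterministically, so that $n(k)$ jumps only at the steps $k_j$ and $n(k_j)=k_j-j$. These $k_j$ then agree with those of Step 1 above, and
$$\mathrm{FDR}=\alpha\,\mathbb E\big[2S/(S+1)\big].$$

Let $\varepsilon\to0$ and then $J\to\infty$. The sequence $(V_j)$ converges in finite-dimensional distributions to
$$V_1=1,\qquad V_j=1+B+\Pi\big((j-2)/2\big)\quad(j\ge2),$$
where $B$ is Bernoulli$(1/2)$ and independent of $\Pi$. Chernoff's bound gives $\mathbb P(V_j\ge j)\le(\sqrt e/2)^{j-2}$ uniformly in $J$ and $\varepsilon$, so $S$ converges in distribution as well.

By the ballot theorem (Takács, 1967), $\mathbb P(\Pi(l/2)<l\text{ for all }l\ge1)=1/2$. Put $t_l=e^{-l/2}(l/2)^l/l!$, with $t_0=1$. In the limit we have $S\ge1$, and for $l\ge0$,
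$$\mathbb P(S=l+2)=\tfrac12\,\mathbb P(V_{l+2}=l+2)=\frac{t_l}{8}\cdot\frac{3l+2}{l+1}.$$
Hence
$$\mathbb E\Big[\frac{2S}{S+1}\Big]=1+\frac18\sum_{l\ge0}t_l\,\frac{3l+2}{l+3}=1+\frac38\sum_{l\ge0}t_l-\frac78\sum_{l\ge0}\frac{t_l}{l+3}.$$
We now use the classical identity $\sum_l l^l(ye^{-y})^l/l!=1/(1-y)$, valid for $0\le y<1$. It gives $\sum_lt_l=2$. Multiplying it by $(ye^{-y})^2$ and integrating with respect to $ye^{-y}$ gives
$$\sum_{l\ge0}\frac{t_l}{l+3}=8e^{3/2}\int_0^{1/2}y^2e^{-3y}\,dy=\frac{16}{27}\Big(e^{3/2}-\frac{29}8\Big).$$
The expectation is therefore $\frac{14}{27}(7-e^{3/2})$. ∎

### 5.6. Proof of Proposition 3.4

Put $M=\max_{1\le k\le m}(N(k)-k+1)_+$. Then $\mathrm{FDR}=\mathbb P(M\ge1)\le\mathbb EM$.

For each $i$, the vector $(\mathbf 1\{T_i=k\})_k$ is negatively associated. So is the sum of these independent vectors, which is the vector of increments of $N$ (Joag-Dev and Proschan, 1983). Theorem 1 of Shao (2000) states that, for negatively associated variables, the mean of a nondecreasing convex function of the maximal partial sum does not decrease when they are replaced by independent variables with the same marginals.

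We may therefore take the increments of $N$ to be independent. Each is a Bernoulli sum and $M$ is convex in each, so by (H2) we may further take them to be Poisson. By (C),
$$\mathbb EM\le\mathbb E\sup_{k\ge1}\{\Pi(\alpha k)-k+1\}=\alpha+\mathbb E\sup_{k\ge0}\{\Pi(\alpha k)-k\}=\alpha+\frac{\alpha^2}{2(1-\alpha)} .$$
The last equality is the Pollaczek–Khinchine formula.

For the lower bound, take uniform $p$-values, $\Delta_1(k)=\alpha$, and $\Delta_i(k)=\alpha(k-1)/(m-1)$ for $i\ge2$. A rejection occurs if $T_1=1$, or if two other hypotheses have $T_i=2$. As $m\to\infty$, the probability of this event tends to $\alpha+(1-\alpha)\mathbb P(\Pi(\alpha)\ge2)$. ∎

### 5.7. Proof of Theorem 3.5

FDR control follows from Theorem 3.1.

The $F_i$ are strictly increasing and $\alpha<1$, so the optimal thresholds are at most $1$. It follows that $Q$ and $G$ are nondecreasing and strictly concave, and both vanish at $0$. In particular $\gamma\in(0,1]$, and
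$$G(u)-u\ge\gamma(u^\star-u)\ \text{ on }[u^\star/2,u^\star],\qquad u-G(u)\ge\gamma(u-u^\star)\ \text{ on }[u^\star,1].\tag{5}$$
For $u\ge u^\star/2$ we also have $Q(u)/u\le G(u)/u\le2$, so the slope of $Q$ is at most $2$ there.

For independent variables $X_i\in\{1,\dots,m,\infty\}$, symmetrization and the reflection principle give, for either sign,
$$\mathbb E\max_{0\le k\le m}\pm\frac1m\sum_{i=1}^m\big(\mathbf 1\{X_i\le k\}-\mathbb P(X_i\le k)\big)\le\frac2{\sqrt m}.\tag{6}$$
Below, $\xi$ denotes such a maximum for the count $N$, and $\xi'$ denotes it for the count of non-nulls.

*The competitors.* For $\mathbf{LSU}(\mathbf w)$, put $\hat u=R/m$ and use upper deviations. We have $\hat u\le G(\hat u)+\xi$, so $(\hat u-u^\star)_+\le\xi/\gamma$ by (5). Moreover,
$$(R-V)/m\le Q(\hat u)+\xi'\le Q(u^\star)+(\hat u-u^\star)_++\xi'.$$
By (6), $\mathrm{Pow}(\mathbf{LSU}(\mathbf w))\le Q(u^\star)+4/(\gamma\sqrt m)$.

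*The corrected procedure.* Now use lower deviations. We have $\widetilde{\Delta^\star_i}(k)\ge\Delta^\star_i(k)\,k/(k+1)$. By concavity, for $\kappa\le k\le m$, the two counts divided by $m$ have means at least $G(k/m)-2/m$ and $Q(k/m)-2/m$, respectively.

Put $D=(u^\star-\tau/m)_+$. Since $N(\tau)\le\tau-1$, inequality (5) gives $D\le(\xi+1/m)/\gamma$. If $\tau>\kappa$, the slope bound yields
$$(R-V)/m\ge Q(u^\star)-2D-2/m-\xi'.$$
This also holds if $\tau=\kappa$, because then $Q(u^\star)\le u^\star\le2D+2/m$. By (6), the power is at least $Q(u^\star)-10/(\gamma\sqrt m)$. ∎

## Appendix A. Proof of Lemma 5.2

Let $\lambda=\mathbb EX$, and suppose first that $d:=j-\lambda\ge\sqrt j$. We show that
$$\mathbb P(X=j)\le\mathbb P(\Pi(\lambda)=j).\tag{7}$$
By (H1), we may take $X=a+\mathrm{Bin}(n,\nu/n)$. Put $k=j-a$, so that $k-\nu=d$. We may assume $\nu>0$ and $k\le n$. With $f(x)=-\log(1-x/n)$,
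$$\log\frac{\mathbb P(\mathrm{Bin}(n,\nu/n)=k)}{\mathbb P(\Pi(\nu)=k)}=\int_0^\nu f(x)\,dx+d\,f(\nu)-\sum_{i=0}^{k-1}f(i).$$
The function $f$ is convex and increasing, with $f(0)=0$. It is therefore a positive mixture of the functions $(x-t)_+$, $t\ge0$. For each of these, the right-hand side is nonpositive. This is clear if $t>\nu$. If $t\le\nu$, then $d^2\ge k$ gives
$$\frac{(\nu-t)^2}2+d(\nu-t)=\frac{(k-t)^2-d^2}2\le\frac{(k-t)(k-t-1)}2\le\sum_{i=0}^{k-1}(i-t)_+ .$$
The last sum is the linear interpolation of the convex middle expression between integer values of $t$. Hence $\mathbb P(X=j)\le\mathbb P(\Pi(k-d)=k)$.

Next, put $h(x)=x\log(x-d)-(x-d)-\log\Gamma(x+1)$ on $(d,j]$. The digamma function satisfies $\psi(x+1)\le\log x+1/(2x)$. With $s=d/x$, we get
$$h'(x)\ge\log(1-s)+\frac s{1-s}-\frac1{2x}\ge\frac{s^2}2-\frac1{2x}\ge0 .$$
Thus $h(k)\le h(j)$, which proves (7).

Since $\mathbb P(\Pi(\lambda)=j)$ increases with $\lambda$ on $[0,j]$, the lemma follows when $\lambda\le j-\sqrt j$. Otherwise, keep each success of $X$ independently with probability $s=(j-\sqrt j)/\lambda$. The resulting Bernoulli sum $X'$ satisfies $s^j\,\mathbb P(X=j)\le\mathbb P(X'=j)$, and we apply (7) to $X'$. ∎

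## Appendix B. The constants $c_j$

We verify (4). Write $b=b_j$, $u=j/b$, $X=V_j$ and $\delta_j=c_j-c_{j-1}$.

### B.1. Levels $3\le j\le16$

Inequality (4) follows from
$$(u-c_j)\,\mathbb P(X=j)\le\delta_j\,\mathbb P(X\le j-1),$$
which is trivial for $b\ge j/c_j$. For $b\le j-1$, by Lemma 5.2 and (H2), it suffices that
$$\varphi_j(b):=\frac{(j-c_jb)\,b^{j-1}\exp\{(b-j+\sqrt j)_+\}}{j!\,\sum_{n=0}^{j-1}b^n/n!}\le\delta_j\qquad(0<b<j/c_j).$$

The function $\log\varphi_j$ is concave in $\log b$ on each side of $b=j-\sqrt j$. Indeed, the logarithm of the denominator is convex in $\log b$. The logarithm of the numerator has second derivative $-jc_jb/(j-c_jb)^2$ to the left of this point. To the right, the second derivative has the extra term $b$, and it remains nonpositive because $(j-c_jb)^2\le j$ there.

Each maximum is thus found by maximizing at most two explicit concave functions of one variable. Starting from $c_2=1.1716$, we obtain the following values.

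| $j$ | $c_j$ | maximizer (approx.) | $\max\varphi_j\le$ | $\delta_j$ |
|---|---|---|---|---|
| 3 | 1.3110 | 1.6 | 0.1389 | 0.1394 |
| 4 | 1.3820 | 2.3 | 0.0708 | 0.0710 |
| 5 | 1.4270 | 2.3 | 0.0440 | 0.0450 |
| 6 | 1.4580 | 2.9 | 0.0301 | 0.0310 |
| 7 | 1.4800 | 3.5 | 0.0216 | 0.0220 |
| 8 | 1.4962 | 4.1 | 0.0160 | 0.0162 |
| 9 | 1.5085 | 4.7 | 0.0121 | 0.0123 |
| 10 | 1.5180 | 5.3 | 0.0094 | 0.0095 |
| 11 | 1.5255 | 5.9 | 0.0074 | 0.0075 |
| 12 | 1.5315 | 6.5 | 0.0059 | 0.0060 |
| 13 | 1.5364 | 7.1 | 0.0048 | 0.0049 |
| 14 | 1.5404 | 7.7 | 0.0039 | 0.0040 |
| 15 | 1.5437 | 8.3 | 0.0032 | 0.0033 |
| 16 | 1.5464 | 8.9 | 0.0027 | 0.0027 |

For $j\ge4$ we have $j/c_j\le j-1$, so the only case left is $j=3$ with $b>2$. Thinning with probability $2/b$ and using (H2) gives
$$\rho_3\le\mathbb P(X\ge3)\le(b/2)^3\,\mathbb P(\Pi(2)\ge3)\le0.324\,(b/2)^3 .$$
The function $(3/b-c_2)(b/2)^3$ decreases for $b\ge2$. The left-hand side of (4) is therefore at most $0.107<\delta_3$.

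### B.2. Levels $j\ge17$

Put $c=1.546$, so that $c\le c_{j-1}$. We may assume $u>c$, and then $b<2j/3\le j-\sqrt j$. Let $I(u)=\log u-1+1/u$, which satisfies $I(c)>0.082$. Stirling's formula gives
$$\mathbb P(\Pi(b)=j)\le\frac{e^{-jI(u)}}{\sqrt{2\pi j}}<0.025 .$$
Moreover $\mathbb P(\Pi(b)>j)\le2\,\mathbb P(\Pi(b)=j)$, since $b<2j/3$. By Lemma 5.2 and (H2),
$$\rho_j\le\frac{e^{-jI(u)}}{0.95\sqrt{2\pi j}} .$$

The function $I$ is convex in $\log u$, so $e^{-jI(u)}\le e^{-jI(c)}(u/c)^{-r}$ with $r=j(1-1/c)$. Here $r-1\ge0.294j$, and
$$\sup_{u>c}\,(u-c)(u/c)^{-r}\le\frac c{e(r-1)} .$$
Hence (4) holds with $\delta_j=0.82\,j^{-3/2}e^{-0.082j}$. By the Cauchy–Schwarz inequality,
$$\sum_{j\ge17}\delta_j\le0.82\,\Big(\frac1{2\cdot16.5^2}\Big)^{1/2}\Big(\frac{e^{-2.788}}{1-e^{-0.164}}\Big)^{1/2}<0.0225 .$$
Therefore $\sup_jc_j<1.5464+0.0225<1.57$. ∎
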